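# An elementary proof of well-posedness for the nonlocal stochastic Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cornalba's theorem that the convective nonlocal Cahn–Hilliard equation with additive noise has a unique strong solution. We construct step functions that satisfy the equation at the points of a time grid. A single deterministic inequality shows both that they form a Cauchy sequence in $L^4(\Omega\times(0,T)\times D)$ and that solutions are unique. The proof uses no stochastic integral, Itô formula, Galerkin approximation or tightness argument, and it works under weaker hypotheses.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a bounded domain and $D_T=(0,T)\times D$. Put $H=L^2(D)$ and $U=H^1(D)$. We write $(f,g)=\int_D f\cdot g$, $\|\cdot\|_p$ for the norm of $L^p(D)$, and $\|\cdot\|=\|\cdot\|_2$. The equation is

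$$
d\phi=\operatorname{div}(\nabla\mu-u\phi)\,dt+dw,\qquad \mu=\mu(\phi)=a\phi-J*\phi+\phi^3-\phi,\qquad \phi(0)=\phi_0,
$$

with no flux through $\partial D$. Here $(J*\phi)(x)=\int_DJ(x-y)\phi(y)\,dy$ and $a=J*1$. The noise $w$ is an $H$-valued Wiener process with trace-class covariance $Q$, and $Qe_i=\theta_ie_i$ for an orthonormal basis $(e_i)$ of $H$.

### 1.1 Cornalba's theorem

The hypotheses of [1] are as follows.

* $D$ is smooth and $d\in\{2,3\}$. The field $u$ is bounded, divergence free, and zero on $\partial D$.
* $J\in W^{1,1}(\mathbb R^d)$ is even, and $3s^2-1+a(x)\ge c_0>0$ for all $s\in\mathbb R$ and a.e. $x\in D$.
* The $e_i$ are the Neumann eigenfunctions of $1-\Delta$, with eigenvalues $\lambda_i$, and $\sum_i(\lambda_i-1)^{(d-1)/2}\theta_i<\infty$.
* $\phi_0$ is $U$-valued and independent of $w$, and $\mathbb E\big[\|\phi_0\|_U^2+\frac14\|\phi_0\|_4^4-\frac12\|\phi_0\|^2\big]<\infty$.

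Let $V=\{v\in H^2(D):\partial_\nu v=0\}$. Fix $\varepsilon\in(0,\frac14)$ and $p_1\in(3,4)$, and define $p_2$ by $1/p_1+1/p_2=1/3$. With $H^{-\varepsilon}=H^\varepsilon(D)'$, set

$$
\begin{aligned}
\mathscr U&=L^2(0,T;U)\cap L^\infty(0,T;H)\cap C^{2/5}([0,T];V')\cap L^4(D_T),\\
\mathscr U_1&=\{\phi\in\mathscr U:\nabla\mu(\phi)\in L^2(D_T)\},\\
\mathscr Z&=L^{p_1}(0,T;L^4)\cap C([0,T];H^{-\varepsilon}).
\end{aligned}
$$

The test space $\mathscr V$ is the closure, in $L^2(0,T;V)\cap L^{p_2}(0,T;W^{2,4})\cap H^2(0,T;H)$, of the span of the functions $\eta(t)e_i$ with $\eta\in H^2(0,T)$ and $\eta(T)=0$.

A *strong solution* is a map $\phi:\Omega\to\mathscr U_1$, measurable for the Borel $\sigma$-algebra of $\mathscr Z$, such that almost surely $\phi(0)=\phi_0$ and, for all $v\in\mathscr V$,

$$
\mathcal C(\phi,v):=-(\phi(0),v(0))-\int_0^T\!\big[(u\phi,\nabla v)+(\mu(\phi),\Delta v)+(\phi,\partial_tv)\big]dt=-\int_0^T\!(w,\partial_tv)\,dt. \tag{1}
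$$

A *weak statistical solution* is a probability measure $\mathbf P$ on $\mathscr Z$, concentrated on $\mathscr U$, such that for all $\chi\in H^\varepsilon$ and $v\in\mathscr V$,

$$
\int e^{i\langle\phi(0),\chi\rangle+i\mathcal C(\phi,v)}\,\mathbf P(d\phi)=\mathbb E\,e^{i(\phi_0,\chi)}\;\mathbb E\,e^{-i\int_0^T(w,\partial_tv)dt}. \tag{2}
$$

**Theorem A** ([1, Theorems 8.5 and 6.12]). *Under these hypotheses there is a strong solution, and any two strong solutions agree almost surely. Its law is a weak statistical solution.*

### 1.2 Previous proofs

Cornalba's proof follows Elezović–Mikelić [2]. It applies Itô's formula to Galerkin approximations and extracts a limit law by Prokhorov's theorem. It then identifies that law through characteristic functionals and shows that it is carried by a $\sigma$-compact subset of $\mathscr U_1$. The solution is obtained by inverting the equation measurably on that set. Later work couples the equation to the Navier–Stokes system, using Galerkin or splitting approximations [3, 4].

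The shortest alternative I know is to adapt the variational theory of stochastic porous media equations in $H^{-1}$, due to Krylov–Rozovskii [5] and Da Prato–Röckner–Rozovskii–Wang [6]. This rests on Galerkin SDEs, Itô's formula in a Gelfand triple, and a monotonicity argument to identify weak limits. It does not by itself give $\nabla\mu\in L^2$, which Theorem A requires. Gess [7] obtains regularity of that kind through a weighted Galerkin method and Itô's formula for the energy. His theorem concerns drifts of gradient type, so the convection term would still have to be added.

### 1.3 What is new

We assume only the following.

* **(H1)** $D$ is a bounded Lipschitz domain in any dimension, $u\in L^\infty(D_T)^d$, $J\in W^{1,1}(\mathbb R^d)$, and $b:=a-1\ge c_0>0$.
* **(H2)** $q:=\sum_i\theta_ie_i^2\in L^2(D)$. The $e_i$ need not be related to the Laplacian.
* **(H3)** $\phi_0$ is an $L^4(D)$-valued random variable independent of $w$. No moment is required.

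Define

$$
\beta(\phi)=\phi^3+b\phi,\qquad K(t)\phi=u(t)\phi+(\nabla J)*\phi,\qquad j(\phi)=\nabla\beta(\phi)-K\phi .
$$

Thus $j(\phi)=\nabla\mu(\phi)-u\phi$. Let

$$
\mathcal S=\{\phi\in L^4(D_T):\nabla\beta(\phi)\in L^2(D_T)\}.
$$

For $\phi\in\mathcal S$, the equation at time $t$ reads

$$
(\phi(t),v)+\Big(\int_0^tj(\phi)\,ds,\nabla v\Big)=(\phi_0+w(t),v)\qquad\text{for all }v\in U. \tag{E}
$$

**Theorem B.** *Assume (H1)–(H3).*

1. *For each $\omega$, at most one $\phi\in\mathcal S$ satisfies (E) for a.e. $t$.*
2. *There is an $L^4(D_T)$-valued random variable $\phi$ that almost surely lies in $\mathcal S$ and has a representative satisfying (E) for every $t\in[0,T]$, with*

$$
\sup_t\|\phi(t)\|_4<\infty,\qquad \phi\in L^2(0,T;U)\cap C^\alpha([0,T];U')\quad\text{for all }\alpha\in(0,\tfrac12).
$$

Section 2 proves Theorem B. Section 3 deduces Theorem A by matching the definitions. The main contribution is the simpler proof, which compares with the other two routes as follows.

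| Task | Cornalba [1] | Variational route [5–7] | This paper |
|---|---|---|---|
| Approximation | Galerkin SDEs | Galerkin SDEs | A deterministic elliptic problem |
| Estimates | Itô's formula, stopping times | Itô's formula for the norm and the energy | Gaussian moments up to order four |
| Limit | Compact embeddings, Prokhorov, characteristic functionals | Infinite-dimensional Itô formula, monotonicity argument | A Cauchy sequence in $L^4$ |
| Solution on the given probability space | Measurable inversion | Automatic | Automatic |

The ingredients are classical. Implicit time stepping is Rothe's method; see Gyöngy–Millet [8] for monotone SPDEs. Lemma 1 is a quantitative form of Oleinik's uniqueness argument for the porous medium equation [9, Chapter 5], a device also used in numerical error analysis [10]. The monotonicity of $\beta$ already underlies the uniqueness proofs in [1, 11]. I have not found these ingredients combined into a proof of Theorem A.

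Besides basic functional analysis and the Sobolev chain rule, Section 2 uses three textbook facts.

* **Poincaré's inequality.** If $m\in L^{4/3}(D)$ and $\nabla m\in L^2(D)$, then $m\in U$ and $\|m\|_U\le C(\|m\|_{4/3}+\|\nabla m\|)$.
* **The maximal inequality.** A nonnegative supermartingale $X_0,\dots,X_n$ satisfies $\mathbb P(\max_kX_k\ge\lambda)\le\mathbb EX_0/\lambda$ for $\lambda>0$.
* **Regularity of Wiener paths.** Almost surely $w\in C^\alpha([0,T];H)$ for all $\alpha<\frac12$.

## 2. Proof of Theorem B

We have $b\in W^{1,\infty}(D)$, and Young's convolution inequality gives

$$
\|K(t)\phi\|\le\kappa\|\phi\|,\qquad \kappa=\|u\|_{L^\infty}+\|\nabla J\|_{L^1}.
$$

Put $L=\kappa^2/c_0$, and define the convex energy

$$
\mathcal E(\phi)=1+\int_D\Big(\frac{\phi^4}4+\frac{b\phi^2}2\Big),
$$

whose derivative is $\beta(\phi)$. Then

$$
\|\phi\|_4^4+\|\beta(\phi)\|_{4/3}^{4/3}\le C\mathcal E(\phi),\qquad \kappa^2\|\phi\|^2\le2L\,\mathcal E(\phi). \tag{3}
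$$

Whenever two functions $\phi,\tilde\phi$ are compared, we write

$$
r=\phi-\tilde\phi,\qquad m=\beta(\phi)-\beta(\tilde\phi).
$$

Since $s^2+s\tilde s+\tilde s^2\ge\frac14(s-\tilde s)^2$, we have

$$
\tfrac14\|r\|_4^4+c_0\|r\|^2\le(r,m),\qquad\text{and hence}\qquad\kappa^2\|r\|^2\le L\,(r,m). \tag{4}
$$

### 2.1 The stability inequality

**Lemma 1.** *Let $\phi,\tilde\phi\in\mathcal S$, $\zeta\in L^4(D_T)$ and $\rho\in L^2(D_T)^d$. Put $Y(t)=\int_0^t(j(\phi)-j(\tilde\phi))\,ds$. Suppose that, for a.e. $t$,*

$$
(r,v)+(Y,\nabla v)=(\zeta,v)+(\rho,\nabla v)\qquad\text{for all }v\in U.
$$

*Then*

$$
\int_0^T(r,m)\,dt\le2e^{LT}\int_{D_T}\big(|\zeta||m|+|\rho||\nabla m|\big).
$$

*Proof.* By Poincaré's inequality, $m(t)\in U$ for a.e. $t$, so we may take $v=m(t)$. Put $f=(\zeta,m)+(\rho,\nabla m)$. Since $\nabla m=Y'+Kr$, inequality (4) gives

$$
(r,m)+\frac12\frac d{dt}\|Y\|^2=f-(Y,Kr)\le|f|+\frac12(r,m)+\frac L2\|Y\|^2 .
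$$

Absorb $\frac12(r,m)$, multiply by $2e^{-Lt}$, and integrate using $Y(0)=0$. ∎

Taking $\zeta=0$ and $\rho=0$ and using (4) proves part 1 of Theorem B.

### 2.2 One time step

**Lemma 2.** *Let $\tau>0$ with $\tau L\le\frac12$, and let $\bar K:H\to H^d$ be linear with norm at most $\kappa$. For every $g\in L^4(D)$ there is a unique $\phi\in L^4(D)$ with $\beta(\phi)\in U$ and*

$$
(\phi,v)+\tau(\nabla\beta(\phi)-\bar K\phi,\nabla v)=(g,v)\qquad\text{for all }v\in U. \tag{5}
$$

*The map $g\mapsto\phi$ is continuous in $L^4(D)$, and*

$$
(1-\tau L)\,\mathcal E(\phi)+\frac\tau2\|\nabla\beta(\phi)\|^2\le\mathcal E(g). \tag{6}
$$

*Proof.* **Existence.** Let $\gamma(x,\cdot)$ be the inverse of $s\mapsto s^3+b(x)s$. It is odd, increasing and $c_0^{-1}$-Lipschitz, and

$$
c|z|^{1/3}-1\le|\gamma(x,z)|\le|z|^{1/3}
$$

for some $c>0$. So $\Gamma(x,z)=\int_0^z\gamma(x,s)\,ds$ is convex in $z$ and at least $c'|z|^{4/3}-C$ for some $c'>0$. For $h\in H^d$, the functional

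$$
z\mapsto\int_D\Gamma(x,z)\,dx+\frac\tau2\|\nabla z-h\|^2-(g,z)
$$

is convex and $C^1$ on $U$. It is coercive by Poincaré's inequality, so it has a minimiser $z$. The Euler–Lagrange equation says that $\phi=\gamma(\cdot,z)\in L^4(D)$ solves (5) with $h$ in place of $\bar K\phi$.

Subtract two such equations, with data $(g,h)$ and $(\tilde g,\tilde h)$, and take $v=m$. Since $(h-\tilde h,\nabla m)\le\|\nabla m\|^2+\frac14\|h-\tilde h\|^2$, we get

$$
(r,m)\le(g-\tilde g,m)+\frac\tau4\|h-\tilde h\|^2. \tag{7}
$$

By (4) and (7), the solution $\phi=S(g,h)$ is unique, and $\psi\mapsto S(g,\bar K\psi)$ is Lipschitz on $H$ with constant $\frac12\sqrt{\tau L}<1$. Its unique fixed point is the unique solution of (5).

**Energy.** Use the convexity of $\mathcal E$, then (5) with $v=\beta(\phi)$, then (3):

$$
\begin{aligned}
\mathcal E(\phi)-\mathcal E(g)\le(\phi-g,\beta(\phi))&=-\tau\|\nabla\beta(\phi)\|^2+\tau(\bar K\phi,\nabla\beta(\phi))\\
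&\le-\frac\tau2\|\nabla\beta(\phi)\|^2+\tau L\,\mathcal E(\phi).
\end{aligned}
$$

**Continuity.** Take $h=\bar K\phi$ and $\tilde h=\bar K\tilde\phi$ in (7). With (4), this gives

$$
\tfrac14\|r\|_4^4\le(r,m)\le2\|g-\tilde g\|_4\|m\|_{4/3}.
$$

By (3) and (6), $\|m\|_{4/3}$ is bounded when $g$ and $\tilde g$ range over a bounded subset of $L^4(D)$. ∎

### 2.3 The step functions

Until Section 2.6, assume that $\mathbb E\,\mathcal E(\phi_0)<\infty$. Constants below do not depend on $n$.

For $s<t$ and a.e. $x$, the increment $w(t,x)-w(s,x)$ is a centred Gaussian variable with variance $(t-s)q(x)$. This follows from the expansion $w=\sum_i\sqrt{\theta_i}B_ie_i$ in independent Brownian motions. Hence

$$
\mathbb E\|w(t)-w(s)\|_4^4=3(t-s)^2\|q\|^2. \tag{8}
$$

Let $n\ge2LT$ be a positive integer, and put

$$
\tau=T/n,\qquad t_k=k\tau,\qquad I_k=(t_{k-1},t_k],\qquad \xi_k=w(t_k)-w(t_{k-1}).
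$$

Starting from $\phi_0$, let $\phi_k$ be the solution of (5) with

$$
g=\phi_{k-1}+\xi_k,\qquad\bar K\psi=\frac1\tau\int_{I_k}K(s)\psi\,ds .
$$

By the continuity in Lemma 2, $\phi_k$ is measurable with respect to $\mathcal G_k=\sigma(\phi_0,\xi_1,\dots,\xi_k)$. Define $\phi^n(t)=\phi_k$ for $t\in I_k$.

For a fixed $\psi\in L^4(D)$, expand the polynomial in $\mathcal E(\psi+\xi_k)$. The odd moments of $\xi_k(x)$ vanish, so

$$
\mathbb E\,\mathcal E(\psi+\xi_k)=\mathcal E(\psi)+\frac\tau2\int_D(3\psi^2+b)\,q+\frac34\tau^2\|q\|^2\le(1+C_1\tau)\,\mathcal E(\psi). \tag{9}
$$

The last step uses $\int_D\psi^2q\le\|\psi\|_4^2\|q\|$ and $\mathcal E\ge1$.

The increment $\xi_k$ is independent of $\mathcal G_{k-1}$, and $1\le(1-\tau L)^{-1}\le e^{2L\tau}$. So (6) and (9) give, with $\Lambda=C_1+2L$,

$$
\mathbb E\Big[\mathcal E(\phi_k)+\frac\tau2\|\nabla\beta(\phi_k)\|^2\,\Big|\,\mathcal G_{k-1}\Big]\le e^{\Lambda\tau}\mathcal E(\phi_{k-1}). \tag{10}
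$$

Multiply by $e^{-\Lambda t_k}$, take expectations and telescope. This bounds both $\max_k\mathbb E\,\mathcal E(\phi_k)$ and $\frac\tau2\sum_{k\ge1}\mathbb E\|\nabla\beta(\phi_k)\|^2$ by $e^{\Lambda T}\mathbb E\,\mathcal E(\phi_0)$. Write $[\,\cdot\,]_p$ for the norm of $L^p(\Omega\times D_T)$. By (3),

$$
[\phi^n]_4+[\beta(\phi^n)]_{4/3}+[\nabla\beta(\phi^n)]_2+[j(\phi^n)]_2\le C. \tag{11}
$$

Inequality (10) also shows that $e^{-\Lambda t_k}\mathcal E(\phi_k)$ is a nonnegative supermartingale. The maximal inequality gives $\mathbb P(\max_k\|\phi_k\|_4^2\ge\lambda)\le\min(1,C\lambda^{-2})$. Integrating in $\lambda$,

$$
\mathbb E\sup_t\|\phi^n(t)\|_4^2\le C. \tag{12}
$$

### 2.4 Convergence

Adding the first $k$ equations (5) shows that $\phi^n$ satisfies (E) exactly at $t=t_k$. Therefore, for $t\in I_k$ and all $v\in U$,

$$
(\phi^n(t),v)+\Big(\int_0^tj(\phi^n)\,ds,\nabla v\Big)=(\phi_0+w(t),v)+(\zeta^n(t),v)+(\rho^n(t),\nabla v), \tag{13}
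$$

where

$$
\zeta^n(t)=w(t_k)-w(t),\qquad\rho^n(t)=-\int_t^{t_k}j(\phi^n)\,ds .
$$

By (8), $[\zeta^n]_4\le C\tau^{1/2}$. By Cauchy–Schwarz and (11), $[\rho^n]_2\le\tau[j(\phi^n)]_2\le C\tau$.

For a.e. $\omega$, apply Lemma 1 to $\phi^n$ and $\phi^l$, with $\zeta=\zeta^n-\zeta^l$ and $\rho=\rho^n-\rho^l$. Take expectations, and use (4), Hölder's inequality and (11):

$$
[\phi^n-\phi^l]_4^4+[\phi^n-\phi^l]_2^2\le C\big([\zeta]_4+[\rho]_2\big)\le C\big(n^{-1/2}+l^{-1/2}\big). \tag{14}
$$

Thus $\phi^n$ converges to some $\phi$ in $L^4(\Omega\times D_T)=L^4(\Omega;L^4(D_T))$.

It follows that $\beta(\phi^n)\to\beta(\phi)$ in $L^{4/3}(\Omega\times D_T)$. The gradients $\nabla\beta(\phi^n)$ are bounded in $L^2(\Omega\times D_T)$, and integration by parts against test functions identifies every weak limit point as $\nabla\beta(\phi)$. Hence $\phi\in\mathcal S$ almost surely, and $j(\phi^n)\rightharpoonup j(\phi)$ in $L^2(\Omega\times D_T)$.

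For fixed $v$, every term of (13) now converges weakly in $L^2(\Omega\times(0,T))$. Letting $v$ run through a countable dense subset of $U$, we obtain (E) for a.e. $(\omega,t)$.

### 2.5 Regularity of the paths

**Boundedness.** Along a subsequence, $\|\phi^n(t)\|_4\to\|\phi(t)\|_4$ for a.e. $(\omega,t)$. By (12) and Fatou's lemma, $\phi\in L^\infty(0,T;L^4)$ almost surely.

**Time regularity.** Formula (E) defines an element of $U'$ for every $t$, and this element equals $\phi(t)$ for a.e. $t$. We take it as our representative. It lies in $C^\alpha([0,T];U')$ for $\alpha<\frac12$, because $w\in C^\alpha([0,T];H)$ and $t\mapsto\int_0^tj(\phi)\,ds$ lies in $C^{1/2}([0,T];H^d)$. Closed balls of $L^4(D)$ are weakly compact, hence closed in $U'$. So the $L^4$ bound holds for every $t$.

**Space regularity.** For $b\ge c_0$, let $s=G(b,z)$ be the real root of $s^3+bs=z$. The function $G$ is smooth, and its gradient $(-s,1)/(3s^2+b)$ is bounded. Since $\phi=G(b,\beta(\phi))$, the chain rule gives

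$$
\nabla\phi=\frac{\nabla\beta(\phi)-\phi\nabla b}{3\phi^2+b}\in L^2(D_T).
$$

### 2.6 Removing the moment assumption

For general $\phi_0$, replace $\mathbb P$ by the probability measure with density proportional to $1/\mathcal E(\phi_0)$. Under the new measure $\mathcal E(\phi_0)$ is integrable, while $w$ has the same law and is still independent of $\phi_0$. The two measures have the same null sets, so part 2 of Theorem B transfers from one to the other. This completes the proof of Theorem B. ∎

## 3. Proof of Theorem A

**The hypotheses.** Taking $s=0$ in $3s^2-1+a\ge c_0$ gives (H1). The embedding $U\subset L^4$ gives (H3). The Gagliardo–Nirenberg inequality $\|v\|_4\le C\|v\|^{1-d/4}\|v\|_U^{d/4}$ gives $\|e_i\|_4^2\le C\lambda_i^{d/4}$. Since $d/4\le(d-1)/2$ for $d\ge2$,

$$
\|q\|\le\sum_i\theta_i\|e_i\|_4^2\le C\sum_i\theta_i\big(1+(\lambda_i-1)^{(d-1)/2}\big)<\infty .
$$

This is (H2).

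**The two formulations agree.** We have $\nabla\mu(\phi)=\nabla\beta(\phi)-(\nabla J)*\phi$, so $\mathscr U_1=\mathscr U\cap\mathcal S$. Let $\phi\in\mathscr U_1$ with $\phi(0)=\phi_0$. For a.e. $t$ we have $\mu(\phi(t))\in U$, so Green's formula turns (1) into

$$
\int_0^T\big[(j(\phi),\nabla v)-(\phi-w,\partial_tv)\big]\,dt=(\phi_0,v(0)).
$$

Both sides are linear and continuous in $v\in\mathscr V$, so it is equivalent to require this only for $v=\eta e_i$. For such $v$, an integration by parts in time rewrites it as $\int_0^Ty_i\,\eta'\,dt=0$, where

$$
y_i(t)=(\phi(t)-\phi_0-w(t),e_i)+\int_0^t(j(\phi),\nabla e_i)\,ds .
$$

As $\eta'$ ranges over all of $H^1(0,T)$, this says that $y_i=0$ a.e. The $e_i$ span a dense subspace of $U$. Hence (1) holds for all $v\in\mathscr V$ if and only if (E) holds for a.e. $t$.

**Uniqueness** now follows from part 1 of Theorem B.

**Existence.** Take $\phi$ from part 2 of Theorem B, and set it to zero on a measurable null set outside which all its stated properties hold. Since $U'$ embeds in $V'$, every path lies in $\mathscr U_1$. Equation (E) at $t=0$ gives $\phi(0)=\phi_0$, and so (1) holds almost surely.

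It remains to check measurability in $\mathscr Z$. Each path is bounded in $H$ and continuous in $U'$, hence weakly continuous in $H$. It is therefore continuous in $H^{-\varepsilon}$, because the embedding $H\subset H^{-\varepsilon}$ is compact.

By (E), $(\phi(t),v)$ is measurable for each $t$ and $v\in U$, and by density for all $v\in H$. So each $\phi(t)$ is a random variable in $H$, and hence in $H^{-\varepsilon}$. Evaluations generate the Borel $\sigma$-algebra of $C([0,T];H^{-\varepsilon})$, so $\phi$ is measurable in that space. It is also measurable in $L^4(D_T)$, which embeds continuously in $L^{p_1}(0,T;L^4)$. Both spaces defining $\mathscr Z$ are separable, so $\phi$ is measurable in $\mathscr Z$.

**The law.** Almost surely,

$$
\langle\phi(0),\chi\rangle+\mathcal C(\phi,v)=(\phi_0,\chi)-\int_0^T(w,\partial_tv)\,dt .
$$

The two terms on the right are independent, so the law of $\phi$ satisfies (2). ∎
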